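\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Log-Concave Running Variables: Sharp Bounds and Optimal Adaptive Inference in Regression Discontinuity Designs with Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the running variable of a regression discontinuity design is manipulated, outcomes must be extrapolated to the cutoff. Standard guarantees for this step require a curvature bound that the data cannot supply, even when there is no manipulation. We show that no such bound is needed if the un-manipulated running variable is log-concave, both overall and within potential outcome groups. Allowing arbitrary manipulation in a given window, we derive sharp bounds on the causal effect in closed form. We then construct a two-sided confidence interval that has no tuning parameter and is valid in finite samples. At each distribution whose densities are bounded above and below near the cutoff, its expected length is within a constant factor of that of the best valid interval designed for that distribution. The results extend to fuzzy designs and to quantile effects.
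\end{abstract}

\section{Introduction}

Nurses raise hemoglobin readings so that a blood donation can go ahead, and teachers raise grades so that a student can pass \citep{rosenman,diamond}. In such settings the records nearest to the cutoff, on which a regression discontinuity (RD) design relies most, are the least trustworthy. A researcher can discard them, but must then say how far the outcome regression could bend between the remaining data and the cutoff. The same question arises without manipulation, because every estimate uses data at some distance from the cutoff. The usual answer is a bound on the second derivative. This bound cannot be estimated without losing coverage \citep{low,ak18}, so the conclusions rest on a number chosen by the researcher.

In their study of blood donors, \citet{rosenman} (henceforth RRGS) take a different route. They assume that the running variable would have been log-concave without manipulation, estimate the number of manipulated records, and trim that many to bound the effect. They leave open how to obtain the narrowest bounds and how to account for uncertainty about the un-manipulated density.

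This paper shows that log-concavity can also replace the curvature bound. We assume that it holds within each potential outcome group as well as overall. The group densities add up to the density of the running variable, which is observed on \emph{both} sides of the cutoff. A sudden bend in the outcome regression would therefore leave a mark on the histogram. We obtain three results.

First, we find the sharp identified set under arbitrary manipulation in a window (Theorem~\ref{th:id}). Manipulation may go in either direction, depend on the potential outcomes, and remove records from the sample.

Second, and this is our main result, we construct a confidence interval that is valid at every sample size over the whole nonparametric model (Theorem~\ref{th:cover}), and whose length is optimal up to a constant at each regular distribution separately (Theorem~\ref{th:main}). No logarithmic factor is lost. For a window of half-width $w$ and a smooth density of the running variable, the length is at most of order $w^2+n^{-2/5}$. It adjusts by itself when the density is rougher or the design is more favorable. We know of no earlier two-sided RD interval that is optimal in this sense, even for $w=0$.

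Third, when a continuous outcome is jointly log-concave with the running variable, we give a valid interval for quantile effects whose rate depends \emph{only} on the density of the running variable, and we show that this rate cannot be improved for any regular density (Theorem~\ref{th:quant}). A locally uniform running variable gives the parametric rate, even with manipulation in a fixed window.

Section~\ref{sec:setting} sets out the model, and Section~\ref{sec:lit} relates it to earlier work. Section~\ref{sec:method} develops the bounds and the interval. Section~\ref{sec:results} establishes optimality and gives the extensions. Section~\ref{sec:disc} discusses limitations. Proofs of the theorems are in the Supplementary Material.

\section{Manipulation of a Log-Concave Running Variable}\label{sec:setting}

\subsection{Setting and Data}

Each unit has an un-manipulated running variable, or score, $X$ with density $f$. The cutoff is $0$. Under eligibility status $d\in\{0,1\}$ the unit has a potential response $R(d)$ in a finite set of categories $\cK_d$. Let $K=|\cK_0|+|\cK_1|$, and write
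\[
p_{dk}(x)=P(R(d)=k\mid X=x),\qquad f_{dk}(x)=f(x)\,p_{dk}(x),\qquad p_{dk}=p_{dk}(0).
\]
Thus $\sum_k f_{dk}=f$ for each $d$. Category $k\in\cK_d$ carries a known outcome value $y_{dk}\in[0,1]$, and on each side the values $0$ and $1$ both occur. The estimand is
\[
\tau=\tau(p)=\sum_{k\in\cK_1}y_{1k}\,p_{1k}-\sum_{k\in\cK_0}y_{0k}\,p_{0k}.
\]
In a sharp design with a binary outcome, $R(d)=Y(d)$ and $\tau=\E[Y(1)-Y(0)\mid X=0]$.

Manipulation is confined to a known window $(-w,w)$, where $w\ge0$. Units with $|X|\ge w$ are recorded correctly, and no other unit is recorded outside the window. Units with $|X|<w$ may be moved, dropped or duplicated, and their outcomes may be affected by the manipulation itself. Neither the records in the window nor their number is then informative. The data are therefore $n\ge2$ independent draws of $(X,R(\mathbf 1\{X\ge0\}))$ conditional on $|X|\ge w$. The case $w=0$ is the standard RD design.

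\subsection{Conceptual Frameworks}

A function is log-concave if its logarithm is concave with values in $[-\infty,\infty)$.

\begin{assumption}\label{as:lc}
The density $f$ and all the functions $f_{dk}$ are log-concave on $\R$ and positive on a neighborhood of $[-w,w]$.
\end{assumption}

A \emph{model} is a family $(f_{dk})$ satisfying Assumption~\ref{as:lc}. Fix $\alpha\in(0,1/2)$. An interval is \emph{honest} if it covers the estimand with probability at least $1-\alpha$ under every model.

For blood donors, the assumption says that hemoglobin is log-concave among all donors, among those who would return after a deferral, among those who would not, and likewise after an acceptance. It involves no numerical constant, and it is testable where the $f_{dk}$ are observed. Two familiar frameworks imply it, apart from positivity.

\begin{proposition}\label{pr:frame}
The functions $f$ and $f_{dk}$, $k\in\cK_d$, are log-concave in each of these cases.
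\begin{enumerate}
\item[a.] (Latent index.) For some unobserved vector $\epsilon$, the pair $(X,\epsilon)$ has a log-concave density, and each event $\{R(d)=k\}$ is a convex set of values of $(X,\epsilon)$.
\item[b.] (Bounded outcome.) The pair $(X,Y(d))$ has a log-concave density on $\R\times[0,1]$, and $R(d)$ is a Bernoulli draw with success probability $Y(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Integrating a log-concave function over some of its arguments gives a log-concave function of the others \citep{prekopa}. Apply this to the joint density, and to its product with the indicator of a convex set, with $y$, or with $1-y$.
\end{proof}

Case (a) includes logit, probit, ordered and multinomial choice, and bivariate probit with an endogenous treatment, whenever the indices are linear in a log-concave score. In case (b) the researcher can generate the Bernoulli draws, and $\tau$ is the average effect on $Y$.

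Assumption~\ref{as:lc} does not make the regression monotone or concave. For a binary outcome with smooth regression $m$ and smooth $f$, it says that $\kappa=-(\log f)''$ is nonnegative and
\[
-(1-m)\kappa-\frac{(m')^2}{1-m}\ \le\ m''\ \le\ m\kappa+\frac{(m')^2}{m}.
\]
We assume neither this smoothness nor any bound on $\kappa$ or $m'$.

\section{Regression Discontinuity Inference: Background}\label{sec:lit}

\citet{mccrary} proposed detecting manipulation from the density of the score. \citet{gerard} derive sharp bounds for the units who do not manipulate. \citet{diamond} and RRGS use log-concavity to reconstruct the un-manipulated histogram. \citet{noack} analyze the donut design, which discards a window as we do, under a known curvature bound.

Even without manipulation, continuity alone permits no informative honest inference \citep{kamat,bertanha}. Given a curvature bound, \citet{ak18} and \citet{imbens} construct efficient intervals. \citet{ak20} justify a rule of thumb for that bound under a further restriction, and \citet{eckles} replace it by a known distribution of noise in the score.

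Shape restrictions are the other known way to avoid smoothness constants \citep{hengartner,duembgen03}. For monotone or convex regression at an interior point, \citet{cai} construct intervals that are optimal at each function, selecting a bandwidth from independent data. We use their benchmark and that idea. However, a cutoff is a boundary point, and there, as they note, honest intervals under these restrictions must be unbounded. Accordingly, the adaptive RD procedures of \citet{armstrong15} and \citet{kwon} are one-sided.

The restriction closest to ours is bi-log-concavity, which asks that $m$ and $1-m$ be log-concave. It was introduced for distribution functions by \citet{dkw} and studied for regression functions by \citet{kolesnyk}. \citet{goff} uses it to extrapolate distributions and obtain two-sided bounds in bunching designs. For a binary outcome, our assumption reduces to bi-log-concavity where $f$ is constant. In general it lets the curvature of $f$ set the permitted curvature of the regression.

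\section{Bounds and Confidence Intervals: Methodology}\label{sec:method}

\subsection{Intuition}

Below the window we observe the density of each untreated outcome group. A concave function lies under its tangents, so extending each log density linearly gives an upper bound on the size of that group at the cutoff. These data give no lower bound, since a log-concave function can fall abruptly.

The total $f$, however, is also observed above the window. A concave function lies over its chords, so the total at the cutoff is bounded below. The extrapolated groups thus contain the true population at the cutoff, together with a limited surplus. Trimming the surplus from the best or the worst outcomes, as in \citet{horowitz}, bounds the effect. In a sample we replace tangents and chords by counts in four bins. The surplus can itself be estimated, and this lets the data choose the bin width.

\subsection{Notation and Preliminaries}

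Let $\phi=\log f$ and $\phi_{dk}=\log f_{dk}$. Consider $r\ge w$ such that all $f_{dk}$ are positive on a neighborhood of $[-r,r]$. Let $\ell^r_{0k}$ be the tangent line to $\phi_{0k}$ at $-r$, and let $\ell^r_{1k}$ be the tangent line to $\phi_{1k}$ at $r$. At a kink we use the outer tangent, that is, the one-sided derivative from the side away from $0$. Define
\begin{equation}\label{eq:V}
V_{dk}(r)=\frac{\exp \ell^r_{dk}(0)}{\sqrt{f(-r)f(r)}},\qquad
\Gamma(r)=\sum_{d=0}^1\log\sum_{k\in\cK_d}V_{dk}(r).
\end{equation}
By concavity, $V_{dk}(r)\ge p_{dk}$, and $V_{dk}$ is nondecreasing and right-continuous in $r$. Its left limit is obtained by using the inner tangent. We call $\Gamma(r)\ge0$ the \emph{surplus} at radius $r$. For any array $V$ of caps, let
\[
\cQ(V)=\{q=(q_0,q_1):\ q_d\text{ is a probability vector on }\cK_d\text{ and }q_{dk}\le V_{dk}\text{ for all }d,k\}.
\]

\subsection{Partial Identification Bounds}

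The identified set is the set of values of $p$ over all models that generate the observed distribution.

\begin{theorem}\label{th:id}
The closure of the identified set is $\cQ(V(w))$. If $f$ is also known inside the window, the same holds with $f(0)$ as the denominator in \eqref{eq:V}.
\end{theorem}

See Appendix~\ref{ap:id} for the proof. The sharp bounds on $\tau$ are the minimum and maximum of the linear function $\tau(q)$ over this set. For a binary outcome, writing $V=V(w)$, they are
\[
(1-V_{10})_+-\min(1,V_{01})\ \le\ \tau\ \le\ \min(1,V_{11})-(1-V_{00})_+ .
\]

\subsection{Finite-Sample Inference}\label{sec:ci}

For a width $h>0$, define inner bins $A_{11}=[w,w+h)$ and $A_{01}=-A_{11}$, and outer bins $A_{12}=[w+h,w+2h)$ and $A_{02}=-A_{12}$. Put $\lambda=w/h+1/2$ and $S(t)=\log\{\sinh(t/2)/(t/2)\}$, with $S(0)=0$. For $a,b>0$ let
\[
U(a,b)=\log a+\lambda\log\frac ab-S\Big(\log\frac ab\Big),\qquad
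J(a,b)=\frac12\log(ab)-S\Big(\frac1{2\lambda}\log\frac ab\Big).
\]
Each equals $\log(h\,e^{\ell(0)})$ for a line $\ell$ such that $e^{\ell}$ has masses $a$ and $b$ on two bins. For $U$ these are the inner and outer bins on one side, and for $J$ they are the two inner bins.

Let $N_{dkj}$ count the records of category $k$ in $A_{dj}$, and let $N_{\min}$ be the smallest of these $2K$ cell counts. Put $\Lambda=5+2w/h$ and
\begin{gather*}
v_{dk}(N)=U(N_{dk1},N_{dk2})-J\Big(\sum_lN_{0l1},\sum_lN_{1l1}\Big),\\
\hat B(h)=\sum_d\log\sum_k e^{v_{dk}(N)},\qquad \hat s(h)=\frac{\Lambda}{\sqrt{N_{\min}}}.
\end{gather*}
All three are $+\infty$ if $N_{\min}=0$. We use the widths $h=2^i$, $i\in\mathbb Z$, of which only finitely many have $N_{\min}>0$.

\begin{enumerate}
\item Split the data at random into a pilot sample and a main sample of size $\lfloor n/2\rfloor$ each.
\item On the pilot sample, choose $\hat h$ to minimize $|\hat B(h)|+\hat s(h)$. If no value is finite, take $\hat h=1/4$.
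\item For each $h$, set $\alpha(h)=\frac\alpha3\min(h/\hat h,\hat h/h)$ and $t(h)=\log\{4K/\alpha(h)\}$. On the main sample, compute
\[
\bar v_{dk}(h)=v_{dk}(N)+\Lambda\bigg(\sqrt{\frac{2t(h)}{N_{\min}}}+\frac{t(h)}{N_{\min}}\bigg),
\qquad \hat V_{dk}=\min_h e^{\bar v_{dk}(h)}.
\]
\item Report $\hat\cQ=\cQ(\hat V)$ and the interval $\hat I=\{\tau(q):q\in\hat\cQ\}$.
\end{enumerate}

An empty set has length zero and signals rejection of the model.

\begin{theorem}\label{th:cover}
Under every model and for every $n\ge2$, $P\{\cQ(V(w))\subseteq\hat\cQ\}\ge1-\alpha$. In particular, $\hat I$ is honest. For a fixed model and window, the largest distance from a point of $\hat\cQ$ to $\cQ(V(w))$ tends to zero in probability.
\end{theorem}

See Appendix~\ref{ap:cover} for the proof. Coverage accounts for all uncertainty about the un-manipulated density. It also holds for a rounded score, provided that we use only widths for which the bins are unions of rounding cells.

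\section{Results}\label{sec:results}

\subsection{Results for Discrete Outcomes}

Measure the score in units for which $w\le1/2$. Call a model \emph{$\eta$-regular} if $f_{dk}\ge\eta$ for all $d,k$ and $f\le1/\eta$ on $[-1,1]$. Regularity is used only to evaluate length. The procedure does not depend on $\eta$, and coverage is required over all models. Define
\begin{equation}\label{eq:rho}
\rho_n=\min\bigg\{1,\ \inf_{0<h\le1/4}\Big[\Gamma(w+h)+\frac{1+w/h}{\sqrt{nh}}\Big]\bigg\}.
\end{equation}

\begin{theorem}\label{th:main}
There are constants $c,C>0$, depending only on $\eta$, $K$ and $\alpha$, such that the following hold for every $n\ge2$, every $w\in[0,1/2]$ and every $\eta$-regular model.
\begin{enumerate}
\item[a.] $\E\sup_{q\in\hat\cQ}\|q-p\|_1\le C\rho_n$ and $\E|\hat I|\le C\rho_n$.
\item[b.] Every honest interval $I$ has $\E|I|\ge c\rho_n$ under that same model.
\end{enumerate}
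\end{theorem}

See Appendices~\ref{ap:upper} and~\ref{ap:lower} for the proof. The competitor in part (b) may be designed with full knowledge of the true distribution, as long as it remains honest. The single interval $\hat I$ matches all such competitors up to a constant. It is therefore also minimax, up to a constant, over every collection of $\eta$-regular models.

To see the rates, let $\kappa$ denote the measure $-\phi''$. Then $\kappa[-r,r]$ is the total drop in the slope of $\log f$ across $[-r,r]$.

\begin{corollary}\label{co:rates}
In an $\eta$-regular model, $r\kappa[-r,r]\le\Gamma(r)\le r\kappa[-r,r]+Cr^2$ for $w\le r\le3/4$. Moreover:
\begin{enumerate}
\item[a.] $\rho_n\le C(w+n^{-1/3})$, with no smoothness assumption.
\item[b.] If $\kappa[-r,r]\asymp r^{\beta-1}$ on $(0,3/4]$ for some $\beta\in[1,2]$, then $\rho_n\asymp w^\beta+n^{-\beta/(2\beta+1)}$. The upper bound on $\rho_n$ needs only the upper bound on $\kappa$.
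\item[c.] If $\log f$ is affine and the $p_{dk}(x)$ are constant on $[-1,1]$, then $\rho_n\asymp n^{-1/2}$.
\end{enumerate}
\end{corollary}

A normal score has $\beta=2$. In that case, protection against arbitrary manipulation in a window of width $n^{-1/5}$ costs only a constant factor.

\subsection{Extension to Fuzzy Designs}

Let $R(d)=(W(d),Y(d))$ record the binary treatment and binary outcome under eligibility $d$. Omit from $\cK_d$ any treatment status that is impossible by design, such as donating when ineligible. Write $\tau_W(q)$ and $\tau_Y(q)$ for the effects of eligibility on $W$ and $Y$. The estimand is the Wald ratio $\theta(p)=\tau_Y(p)/\tau_W(p)$. Honesty now refers to all models with $\tau_W\ne0$ and $|\theta|\le1$. We report the smallest interval containing all values $\theta(q)\in[-1,1]$ with $q\in\hat\cQ$ and $\tau_W(q)\ne0$.

\begin{corollary}\label{co:fuzzy}
This interval is honest, however weak the first stage. At every $\eta$-regular model with $|\tau_W|\ge\eta$ and $|\theta|\le1-\eta$, its expected length is at most $C\rho_n$, and that of every honest interval is at least $c\rho_n$.
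\end{corollary}

Both corollaries are proved in Appendix~\ref{ap:cor}.

\subsection{Results for Continuous Outcomes}

By Proposition~\ref{pr:frame}, coverage and the upper bound on length already apply to effects on a distribution function at a point, and to average effects on bounded outcomes. For quantiles, the term $Cr^2$ in Corollary~\ref{co:rates} can be removed. Consider a sharp design with real outcomes.

\begin{assumption}\label{as:joint}
For each $d$, the pair $(X,Y(d))$ has a log-concave density on $\R^2$, and $f$ is positive on a neighborhood of $[-w,w]$.
\end{assumption}

Fix $u\in(0,1)$, and let $Q_d(x)$ be the $u$-quantile of $Y(d)$ given $X=x$. The estimand is $Q_1(0)-Q_0(0)$.

Run Steps 1--3 of Section~\ref{sec:ci} on the scores alone, with one category on each side and widths $h\le1/4$. This gives $\hat h$ and $\bar v_d=\bar v_d(\hat h)$. Let $N_{dj}$ be the main-sample count in $A_{dj}$ at width $\hat h$. Accept a line $\ell$ on side $d$ if, for both $j=1$ and $j=2$, the fraction of these $N_{dj}$ records with $Y\le\ell(X)$ differs from $u$ by at most
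\begin{equation}\label{eq:tol}
\frac{\bar v_d}{1+w/\hat h}+\sqrt{\frac{\log(12/\alpha)}{2N_{dj}}}.
\end{equation}
If any bin is empty, accept every line. Let $\hat I_u$ be the smallest interval containing $\ell_1(0)-\ell_0(0)$ for all lines $\ell_d$ accepted on side $d$. Inverting sign tests under a shape restriction follows \citet{duembgen07}. Here the histogram supplies the allowance for bias.

Let $\rho_n^f$ be \eqref{eq:rho} with $\Gamma(r)=r\kappa[-r,r]$, which is the surplus when each side has one category.

\begin{theorem}\label{th:quant}
The interval $\hat I_u$ covers $Q_1(0)-Q_0(0)$ with probability at least $1-\alpha$, for every $n\ge2$ and every distribution satisfying Assumption~\ref{as:joint}. Suppose further that $w\le1/2$ and $\eta\le f\le1/\eta$ on $[-1,1]$.
\begin{enumerate}
\item[a.] Assume that for $|x|\le1$ and both $d$, we have $|Q_d(x)-Q_d(0)|\le1$, and the density of $Y(d)$ given $X=x$ is at least $\eta$ within distance $3$ of $Q_d(0)$. Then $|\hat I_u|=O_P(\rho_n^f)$ along any sequence of such distributions and windows with $\rho_n^f\to0$.
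\item[b.] For every such log-concave $f$, let the outcomes be standard Laplace and independent of $X$. At this distribution, every interval that is honest under Assumption~\ref{as:joint} has expected length at least $c\rho_n^f$, where $c>0$ depends only on $\eta$ and $\alpha$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{ap:quant} for the proof. If $f$ is uniform or exponential on $[-1,1]$, then $\rho_n^f\asymp n^{-1/2}$ for every $w\le1/2$.

\subsection{Alternative Approaches}

\paragraph{Donut designs.} With a curvature bound $M$, the identified interval of \citet{noack} has length $2Mw^2$. Suppose that the score is normal with standard deviation $\sigma$ and that a binary outcome is unrelated to it. Then $V_{dk}(w)=p_{dk}e^{w^2/\sigma^2}$, so our identified interval has length at most $2(e^{w^2/\sigma^2}-1)$. This is about $0.02$ for $w=0.1\sigma$ and $0.19$ for $w=0.3\sigma$. In effect, the histogram sets $M\approx1/\sigma^2$.

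\paragraph{Trimming manipulated records.} RRGS trim above the cutoff and leave the regression below it unadjusted. This requires the units left behind to be representative. For example, let $Y(0)=Y(1)$ be a fair coin independent of $X$, and let every unit with $Y=1$ and $-w<X<0$ be reported at $0$. Even after exactly those records are deleted, the regression jumps by $1/2$, although the effect is zero. Our bounds allow this selection, at the price of a stronger shape assumption. The bounds of \citet{gerard} need no shape assumption and no window, and they concern the units who do not manipulate. None of the three sets of assumptions contains another.

\section{Discussion}\label{sec:disc}

The density of the running variable is usually examined only to detect manipulation. Under log-concavity within outcome groups, it also bounds the extrapolation bias. This yields sharp bounds and confidence intervals of optimal order, with no smoothness constant to choose.

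Some limitations remain. Assumption~\ref{as:lc} is substantive, and it cannot be tested where a potential outcome is unobserved. The window must contain all manipulation, and optimality refers to a model in which the records inside it are uninformative. We have not optimized the constants or evaluated the procedure on data, and its finite-sample margins are conservative. Finally, optimal inference for the mean of an unbounded outcome under Assumption~\ref{as:joint} remains open.

\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Proof of Theorem~\ref{th:id}}\label{ap:id}

\subsection*{Step 1: Splitting a log-concave function}

The following construction is also the basis of the lower bounds.

\begin{lemma}\label{le:split}
Let $r>0$, and let $g$ be log-concave on $\R$ with $g(0)>0$. Suppose that $g=\sum_kg_k$ on $(-\infty,-r]$, where each $g_k$ is log-concave on that half-line. Let $\ell_k$ be lines such that $\ell_k\ge\log g_k$ on $(-\infty,-r]$, with equality at $-r$, and $\sum_ke^{\ell_k}\ge g$ on $[-r,\infty)$. Put $V_k=e^{\ell_k(0)}/g(0)$. Let $q$ be a probability vector with either $0<q_k<V_k$ for all $k$, or $q=V$.

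Then the $g_k$ extend to log-concave functions on $\R$ with sum $g$ and $g_k(0)=q_kg(0)$. On $[-r,\infty)$ they have the form $g_k=\exp(\ell_k-a_k\psi)$, where $a_k>0$ and $\psi$ is convex, nonnegative, zero at $-r$, and finite where $g>0$.
\end{lemma}

\begin{proof}
Take $a_k=\log(V_k/q_k)$, or $a_k=1$ if $q=V$. For $x\ge-r$ with $g(x)>0$, let $\psi(x)$ be the unique solution $z$ of
\[
\sum_k\exp\{\ell_k(x)-a_kz\}=g(x).
\]
Set $\psi(x)=\infty$ where $g(x)=0$. The hypotheses give $\psi\ge0$ and $\psi(-r)=0$. The epigraph of $\psi$ is
\[
\Big\{(x,z):x\ge-r,\ \ \log\sum_k\exp\{\ell_k(x)-a_kz\}-\log g(x)\le0\Big\}.
\]
This set is convex, because log-sum-exp is convex and $\log g$ is concave. So $\psi$ is convex, and it remains convex when extended by $0$ to the left of $-r$.

Let $\bar\phi_k$ equal $\log g_k$ to the left of $-r$ and $\ell_k$ to the right. It is concave, since $\ell_k$ supports $\log g_k$ at $-r$. The functions $\exp(\bar\phi_k-a_k\psi)$ are therefore log-concave extensions of the $g_k$, and they sum to $g$. Finally, $\psi(0)=1$ in the first case and $\psi(0)=0$ in the second. Both give $g_k(0)=q_kg(0)$.
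\end{proof}

By reflection, the lemma also applies to functions given on $[r,\infty)$.

\subsection*{Step 2: The identified set}

The observed distribution determines the $f_{0k}$ below $-w$ and the $f_{1k}$ above $w$, almost everywhere and up to one common factor. These functions are continuous near $\pm w$, and the factor cancels in \eqref{eq:V}. So $V(w)$ is identified, and every compatible model has $p\in\cQ(V(w))$. If $w=0$, this set is $\{p\}$ and we are done.

Let $w>0$. Let $\chi$ be the line that agrees with $\phi$ at $\pm w$, and put $g=\min(f,e^\chi)$. This function is log-concave. It equals $e^\chi$ on the window and $f$ outside it, so $g(0)=\sqrt{f(-w)f(w)}$. On each side, $\sum_k\exp\ell^w_{dk}\ge f\ge g$ everywhere.

Apply Lemma~\ref{le:split} on each side, and divide by $\int g$. This gives a model with the same observed distribution and with any pair $(q_0,q_1)$ allowed by the lemma. These pairs are dense in $\cQ(V(w))$. Indeed, if $\sum_kV_{dk}=1$, then $V_d$ is the only feasible vector on side $d$. Otherwise, mixing a feasible vector with a small amount of $V_d/\sum_kV_{dk}$ makes all inequalities strict.

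If $f$ is known, then $p_{dk}\le\exp\ell^w_{dk}(0)/f(0)$, and the same construction applies with $g=f$. \qed

\section{Proof of Theorem~\ref{th:cover}}\label{ap:cover}

\subsection*{Step 1: From bins to the cutoff}

Write $g(A)=\int_Ag$.

\begin{lemma}\label{le:bins}
Let $g$ be log-concave with $g(0)>0$. Whenever the masses involved are positive,
\[
J\big(g(A_{01}),g(A_{11})\big)\le\log(hg(0))\le U\big(g(A_{d1}),g(A_{d2})\big).
\]
Suppose also that $g$ is positive on a neighborhood of $[-r,r]$, where $r=w+2h$. Then the left side is at least $\log h+\frac12\log\{g(-r)g(r)\}$. The right side is at most $\log h+\ell^r(0)$, where $\ell^r$ is the outer tangent to $\log g$ at distance $r$ on side $d$.
\end{lemma}

\begin{proof}
In each case let $\ell$ be the line for which $e^\ell$ has the same masses as $g$ on the two bins. If $\ell$ has slope $b$, the mass of $e^\ell$ on a bin with center $x$ is $h\exp\{\ell(x)+S(bh)\}$. The centers are at $\pm\lambda h$ and $\pm(\lambda+1)h$. Solving for $\ell$ shows that $U$, respectively $J$, equals $\log h+\ell(0)$.

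The function $D=\log g-\ell$ is concave. Since the masses agree, the interior of each of the two bins contains a point with $D\ge0$ and a point with $D\le0$. For $J$, the bins lie on opposite sides of $0$, so $D(0)\ge0$. For $U$, if $D(0)>0$, then the point of the outer bin with $D\ge0$ would force $D>0$ on the inner bin. So $D(0)\le0$.

Under the extra hypothesis, $D$ is continuous and vanishes at an interior point of each bin. For $J$, the line $\ell$ is at least the chord of $\log g$ over $[-r,r]$ at these two points, and hence at $0$. For $U$ with $d=0$, the line $\ell$ is at most $\ell^r$ at these two points and has no larger slope, so $\ell(0)\le\ell^r(0)$. The case $d=1$ is symmetric.
\end{proof}

Let $\mu=\E N$ be the expected cell counts in one half of the sample, with minimum $\mu_{\min}$. The function $v_{dk}$ is unchanged when all its arguments are multiplied by a common factor. If $\mu_{\min}>0$, Lemma~\ref{le:bins} for $f_{dk}$ and $f$ therefore gives
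\begin{equation}\label{eq:sandwich}
\log p_{dk}\le v_{dk}(\mu)\le\log V_{dk}(w+2h),
\end{equation}
where the second inequality holds whenever its right side is defined.

\subsection*{Step 2: Sampling error}

We have $|S'|\le1/2$ and $\lambda\ge1/2$. If each log count changes by at most $\varepsilon$, then $U$ changes by at most $(2+2\lambda)\varepsilon$ and $J$ by at most $2\varepsilon$. So $v_{dk}$ changes by at most $\Lambda\varepsilon$.

Let $H(a,b)=a\log(a/b)-a+b$. A binomial count $Z$ with mean $b$ satisfies $\E e^{zZ}\le\exp\{b(e^z-1)\}$ for all real $z$. Chernoff's bound gives $P\{H(Z,b)>t\}\le2e^{-t}$. Let $H_h$ be the largest value of $H(N_{dkj},\mu_{dkj})$ over the $2K$ cells. Then
\begin{equation}\label{eq:tail}
P(H_h>t)\le4Ke^{-t}.
\end{equation}
For $a>0$ and $z=\log(b/a)$, we have $H(a,b)=a(e^z-1-z)\ge az^2/(2+|z|)$. Hence $H(a,b)\le t$ implies $|z|\le\sqrt{2t/a}+t/a$. If $N_{\min}>0$, it follows that
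\begin{equation}\label{eq:err}
|v_{dk}(N)-v_{dk}(\mu)|\le\Lambda\bigg(\sqrt{\frac{2H_h}{N_{\min}}}+\frac{H_h}{N_{\min}}\bigg).
\end{equation}

\subsection*{Step 3: Coverage and convergence}

Condition on the pilot sample. Since $\sum_h\alpha(h)=\alpha$, by \eqref{eq:tail} the main sample has $H_h\le t(h)$ for all $h$ with probability at least $1-\alpha$. On this event each finite $\bar v_{dk}(h)$ is at least $v_{dk}(\mu)$. The array $\mu$ depends only on the observed distribution. By \eqref{eq:sandwich}, the closed set $\hat\cQ$ therefore contains the identified set, and hence its closure.

Now fix a model and window. With probability tending to one, every pilot record has $n^{-2}<|X|-w<n$. A finite criterion requires a record in an outer bin, so $|\log\hat h|=O_P(\log n)$. Take a dyadic $h\asymp n^{-1/5}$. Then $t(h)=O_P(\log n)$ and $\hat s(h)=O_P(n^{-1/5})$. By \eqref{eq:sandwich}--\eqref{eq:err} and right-continuity of $V$, we get $\hat V_{dk}\le V_{dk}(w)+o_P(1)$.

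Given $q\in\hat\cQ$, move the mass that exceeds the caps $V_{dk}(w)$ to categories with room. This is possible because $\sum_kV_{dk}(w)\ge1$. The result lies in $\cQ(V(w))$, and the mass moved is $o_P(1)$ uniformly in $q$. \qed

\section{Proof of Theorem~\ref{th:main}(a)}\label{ap:upper}

From here on, $c$ and $C$ denote positive constants depending only on $\eta$, $K$ and $\alpha$. Define the population versions of $\hat B$ and $\hat s$,
\[
B(h)=\sum_d\log\sum_ke^{v_{dk}(\mu)},\qquad s(h)=\frac{\Lambda}{\sqrt{\mu_{\min}}},
\]
with both infinite if $\mu_{\min}=0$. By \eqref{eq:sandwich}, both terms of $B(h)$ are nonnegative.

\subsection*{Step 1: The noise levels are geometrically spaced}

Regularity gives $P(|X|\ge w)\ge\eta$. For $h\le1/4$ the bins lie in $[-1,1]$, so
\begin{equation}\label{eq:s}
s(h)\asymp\frac{1+w/h}{\sqrt{nh}}.
\end{equation}
The right side grows by a factor of at least $\sqrt2$ when $h$ is halved.

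For large $h$ we need a tail bound. Since $f_{dk}(0)\ge\eta$ and $\int f_{dk}\le1$, some point of $(0,e/\eta]$ has $f_{dk}\le f_{dk}(0)/e$. By concavity,
\begin{equation}\label{eq:decay}
f_{dk}(x+z)\le f_{dk}(x)e^{-\eta z/e}\qquad(x\ge e/\eta,\ z\ge0),
\end{equation}
and likewise on the left. For $h\ge2e/\eta$, doubling $h$ thus multiplies the probability of each outer cell by at most $e^{-2}+e^{-4}<1/4$. The new inner cell contains the old outer cell. So for $h\ge4e/\eta$ the minimum $\mu_{\min}$ is attained at an outer cell. In this range $5\le\Lambda\le6$, and therefore $s(2h)\ge\frac53s(h)$.

The number of dyadic widths between $1/4$ and $4e/\eta$ is bounded. Hence each interval $[z,2z]$ contains $s(h)$ for at most $C$ dyadic $h$. It follows that for all $z>0$,
\begin{equation}\label{eq:geom}
\sum_{h:\,s(h)\le z}s(h)\le Cz,\qquad\sum_{h:\,s(h)>z}s(h)^{-1/2}\le Cz^{-1/2}.
\end{equation}

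\subsection*{Step 2: Error at a fixed width}

Let $T_h=1+H_h$. By \eqref{eq:tail}, each moment of $T_h$ is bounded uniformly. Since $H(a,b)\ge(\sqrt a-\sqrt b)^2$, we have $\sqrt{\mu_{\min}}\le\sqrt{N_{\min}}+\sqrt{T_h}$. If $N_{\min}=0$, this gives $\sqrt{T_h}\,s(h)\ge1$. If $N_{\min}\ge1$, it gives, together with \eqref{eq:err},
\begin{equation}\label{eq:fixed}
\hat s(h)\le2\sqrt{T_h}\,s(h),\qquad|v_{dk}(N)-v_{dk}(\mu)|\le3T_h\hat s(h)\le6T_h^{3/2}s(h).
\end{equation}
Let $\xi_h=\min\{1,|\hat B(h)-B(h)|+\hat s(h)\}$, with $\xi_h=1$ if $N_{\min}=0$. In both cases $\xi_h\le CT_h^{3/2}s(h)$. Therefore $(\E\xi_h^8)^{1/8}\le Cs(h)$.

\subsection*{Step 3: The selected width}

We claim that
\begin{equation}\label{eq:oracle}
\E\min\{1,B(\hat h)+s(\hat h)\}\le C\rho_n.
\end{equation}
Fix $h_0\in(0,1/4]$ and the dyadic $h_*\in(h_0/4,h_0/2]$. Put $z=B(h_*)+s(h_*)$. By \eqref{eq:sandwich}, \eqref{eq:s} and monotonicity of $\Gamma$, the number $z$ is at most $C$ times the bracket in \eqref{eq:rho} at $h_0$. So it suffices to bound the left side of \eqref{eq:oracle} by $Cz$.

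All random quantities in this step come from the pilot sample. Let
\[
M=\min\{1,|\hat B(h_*)|+\hat s(h_*)\}.
\]
Then $M\le B(h_*)+\xi_{h_*}$, so $(\E M^{12})^{1/12}\le Cz$. If $M<1$, the definition of $\hat h$ gives $|\hat B(\hat h)|\le M$ and $\hat s(\hat h)\le M$. Hence
\[
\min\{1,B(\hat h)+s(\hat h)\}\le M+\sum_{h:\,s(h)<\infty}\{\xi_h+s(h)\}\mathbf 1\{\hat s(h)\le M\}.
\]
This inequality is trivial if $M=1$.

The terms with $s(h)\le z$ have total expectation at most $Cz$, by \eqref{eq:geom}. For the others, bound the indicator by $\{M/\hat s(h)\}^{3/2}$. Since $\E N_{\min}\le\mu_{\min}$, we have $\E[\hat s(h)^{-2}]\le s(h)^{-2}$. H\"older's inequality with exponents $8$, $8$ and $4/3$ then bounds the expectation of such a term by
\[
Cs(h)\cdot z^{3/2}\cdot s(h)^{-3/2}=Cz^{3/2}s(h)^{-1/2}.
\]
By \eqref{eq:geom} these bounds sum to at most $Cz$. This proves \eqref{eq:oracle}. The argument is unchanged if the pilot searches only over $h\le1/4$.

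\subsection*{Step 4: The size of the confidence set}

Condition on the pilot sample, put $h=\hat h$, and suppose that $s(h)<\infty$. At this width $t(h)=\log(12K/\alpha)$ is a constant. If the main sample has $N_{\min}\ge1$, then \eqref{eq:fixed} gives $\bar v_{dk}(h)\le v_{dk}(\mu)+\zeta$, where $\zeta=CT_h^{3/2}s(h)$. Both $p$ and every $q\in\hat\cQ$ then satisfy the caps $\exp\{v_{dk}(\mu)+\zeta\}$. Hence
\[
\|q_d-p_d\|_1=2\sum_k(q_{dk}-p_{dk})_+\le2\Big(\sum_ke^{v_{dk}(\mu)+\zeta}-1\Big)\le2\big(e^{B(h)+\zeta}-1\big).
\]
Also $\|q-p\|_1\le4$. So $\sup_{q\in\hat\cQ}\|q-p\|_1\le C\min\{1,B(h)+T_h^{3/2}s(h)\}$. This remains true if $N_{\min}=0$ or $s(h)=\infty$, since the minimum is then $1$.

Take expectations over the main sample and apply \eqref{eq:oracle}. The bound on $\E|\hat I|$ follows because $|\tau(q)-\tau(p)|\le\|q-p\|_1$. \qed

\section{Proof of Theorem~\ref{th:main}(b)}\label{ap:lower}

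Put $\delta=c_0\rho_n$, where $c_0\le1/2$ is a small constant chosen below. We construct two models that are statistically close to the given one and whose effects differ by $c\delta$.

\subsection*{Step 1: Choosing a radius and supporting lines}

We choose $r=w+h$ with $0\le h\le1/4$, a number $\varepsilon\ge0$, and lines $\ell_{dk}$. Write $f^\varepsilon_{dk}(x)=f_{dk}(x)e^{-\varepsilon(|x|-r)_+}$, and define $f^\varepsilon$ likewise. These functions are log-concave. Each line $\ell_{dk}$ will lie above $\log f^\varepsilon_{dk}$ on $\R$, touching it at $-r$ if $d=0$ and at $r$ if $d=1$. Given the lines, put
\[
V_{dk}=\frac{e^{\ell_{dk}(0)}}{\sqrt{f(-r)f(r)}}\ge p_{dk},\qquad\gamma_d=\log\sum_kV_{dk}.
\]

\emph{Case 1: $\Gamma(w)\ge\delta$.} Then $w>0$. Take $r=w$, $\varepsilon=0$ and the outer tangents. We have $\gamma_0+\gamma_1\ge\delta$.

\emph{Case 2: $\Gamma(w)<\delta\le\Gamma(w+1/4)$.} Take $\varepsilon=0$ and $r=\inf\{r'\ge w:\Gamma(r')\ge\delta\}$. By right-continuity, $r>w$ and $\Gamma(r-)\le\delta\le\Gamma(r)$. A common convex combination of the inner and outer tangents therefore gives $\gamma_0+\gamma_1=\delta$. For $0<h'<h$ we have $\Gamma(w+h')<\rho_n/2$, so \eqref{eq:rho} gives $(1+w/h')/\sqrt{nh'}\ge\rho_n/2$. Letting $h'\uparrow h$ yields $n\delta^2h^3/r^2\le4c_0^2$.

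\emph{Case 3: $\Gamma(w+1/4)<\delta$.} Take $h=1/4$ and $\varepsilon=\{\delta-\Gamma(r)\}/(2r)\le2\delta$. Use the outer tangents to $\log f^\varepsilon_{dk}$. Then $\gamma_0+\gamma_1=\Gamma(r)+2\varepsilon r=\delta$. Here \eqref{eq:rho} gives $\rho_n\le12/\sqrt n$.

In Cases 2 and 3 we therefore have
\begin{equation}\label{eq:budget}
\gamma_0+\gamma_1=\delta,\qquad n\big(\delta^2h^3/r^2+\varepsilon^2\big)\le Cc_0^2.
\end{equation}
In all cases, let $\chi$ be the line that agrees with $\phi$ at $\pm r$, and put $g=\min(f^\varepsilon,e^\chi)$. This function is log-concave. It equals $e^\chi$ on $[-r,r]$ and $f^\varepsilon$ elsewhere, and it is at most $\sum_ke^{\ell_{dk}}$ for each $d$.

\subsection*{Step 2: Two alternative models}

On each side choose $V'_d$ with $p_d\le V'_d\le V_d$ coordinatewise and $\log\sum_kV'_{dk}=\min(\gamma_d,\delta/2)$. Let $q_d=V'_d/\sum_kV'_{dk}$.

At least one side has $\gamma_d\ge\delta/2$. On one such side, pick categories with outcome values $0$ and $1$. Move mass $b=\eta^2\delta/12$ from the first to the second to obtain $q^+$, and in the opposite direction to obtain $q^-$. Leave the other side unchanged. Then
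\[
|\tau(q^+)-\tau(q^-)|=2b.
\]

Regularity gives $p_{dk}\ge\eta^2$. On the chosen side, it follows that $V'_{dk}-q_{dk}\ge\eta^2\delta/4>b$ and $b\le q_{dk}\delta/4$. So on both sides $q_d^\pm$ satisfies the conditions of Lemma~\ref{le:split}, and
\begin{equation}\label{eq:close}
q^\pm_{dk}\ge p_{dk}e^{-\delta},\qquad\text{whence}\qquad\|q^\pm-p\|_1\le4\delta.
\end{equation}
Apply the lemma on each side to $g$, the functions $f^\varepsilon_{dk}$ and the lines $\ell_{dk}$. This gives functions $g^\pm_{dk}$. After division by $\int g$, they form two models whose probabilities at the cutoff are $q^+$ and $q^-$.

\subsection*{Step 3: The alternatives are hard to detect}

In Case 1, both alternatives have the same observed distribution as the given model. Consider Cases 2 and 3, and side $0$; side $1$ is symmetric. On $[-r,0]$,
\[
\log g^\pm_{0k}-\phi_{0k}=(\ell_{0k}-\phi_{0k})-a_k\psi.
\]
The functions $\ell_{0k}-\phi_{0k}$ and $a_k\psi$ are convex, nonnegative and zero at $-r$. Their values at $0$ are at most $\log(V_{0k}/p_{0k})$ and $\log(V_{0k}/q^\pm_{0k})$, respectively. Both are at most $C\delta$, by \eqref{eq:close} and the inequality $V_{0k}-p_{0k}\le e^\delta-1$. By convexity,
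\[
|\log g^\pm_{0k}-\phi_{0k}|\le C\delta h/r\quad\text{on }[-r,-w].
\]

To the left of $-r$, the ratio $g^\pm_{0k}/f_{0k}$ lies in $[e^{-\varepsilon|x|},1]$. Also $\int x^2f\le C$, by \eqref{eq:decay}. Integrating over the half-line on which each function is observed, we obtain
\begin{equation}\label{eq:hell}
\sum_{d,k}\int\Big(\sqrt{g^\pm_{dk}}-\sqrt{f_{dk}}\Big)^2\le C\big(\delta^2h^3/r^2+\varepsilon^2\big)\le Cc_0^2/n.
\end{equation}
Normalizing to probability densities multiplies this bound by at most $4/P(|X|\ge w)\le4/\eta$. Squared Hellinger distance is subadditive over independent observations, and its square root bounds total variation. So the law of the sample under either alternative is within $Cc_0$ of its true law in total variation.

\subsection*{Step 4: Conclusion}

Choose $c_0$ so that this distance is at most $(1-2\alpha)/4$. An honest interval covers $\tau(q^\pm)$ with probability at least $1-\alpha$ under the corresponding alternative. Under the given model, it therefore covers both values with probability at least $(1-2\alpha)/2$. Thus $\E|I|\ge(1-2\alpha)b\ge c\rho_n$. \qed

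\section{Proofs of the Corollaries}\label{ap:cor}

\paragraph{Corollary~\ref{co:rates}.} Let $x_0=-r$ and $x_1=r$. Let $b_{dk}$ be the slope of the outer tangent to $\phi_{dk}$ at $x_d$, minus that of the outer tangent to $\phi$. The levels $\phi(\pm r)$ cancel in the definition of $\Gamma$, leaving
\[
\Gamma(r)=r\kappa[-r,r]+\sum_d\log\sum_kp_{dk}(x_d)e^{-x_db_{dk}}.
\]
One-sided differentiation of $\sum_kp_{dk}(x)=1$ gives $\sum_kp_{dk}(x_d)b_{dk}=0$. Concavity and regularity give $|b_{dk}|\le C$ for $r\le3/4$. By Jensen's inequality and a second-order expansion, each logarithm lies in $[0,Cr^2]$.

For (b), we then have $\Gamma(r)\asymp r^\beta$. The upper bound follows by taking $h=\frac14\max(w,n^{-1/(2\beta+1)})$. For the lower bound, the bracket in \eqref{eq:rho} is at least a constant times $w^\beta+h^\beta+(nh)^{-1/2}$. Part (a) is the upper bound with $\beta=1$, since $\kappa[-3/4,3/4]\le C$. In part (c), $\Gamma$ vanishes on $[w,3/4]$. \qed

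\paragraph{Corollary~\ref{co:fuzzy}.} Honesty follows from Theorem~\ref{th:cover}. If $\|q-p\|_1\le\eta/2$, then $|\tau_W(q)|\ge\eta/2$ and $|\theta(q)-\theta(p)|\le C\|q-p\|_1$. The interval always has length at most $2$. So Theorem~\ref{th:main}(a) gives the upper bound.

For the lower bound, choose the two categories in Step 2 of Appendix~\ref{ap:lower} to have the same treatment status. Then $\tau_W(q^+)=\tau_W(q^-)$. By \eqref{eq:close}, for small $c_0$ this common value is nonzero and both Wald ratios lie in $[-1,1]$. Since $|\tau_W|\le1$, the ratios differ by at least $2b$. The rest of the proof is unchanged. \qed

\section{Proof of Theorem~\ref{th:quant}}\label{ap:quant}

By Pr\'ekopa's theorem, $f$ is log-concave. Appendix~\ref{ap:cover}, Steps 1--3 of Appendix~\ref{ap:upper} and Step 1 of Appendix~\ref{ap:lower} apply with one category on each side. In Steps 1--3 below we condition on the pilot sample and write $h=\hat h$. We may assume that all four bins have positive probability, since otherwise $\hat I_u=\R$.

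\subsection*{Step 1: A line through the true quantile fits both bins}

Fix a side $d$. The \emph{share} of a line $\ell$ in a bin $A$ is $P\{Y(d)\le\ell(X)\mid X\in A\}$. Among lines through $(0,Q_d(0))$, the share in the outer bin is continuous in the slope, with limits $0$ and $1$. So one such line, $\ell^*$, has share exactly $u$ there. Let $u_1$ be its share in the inner bin.

The function $g(x)=f(x)P\{Y(d)\le\ell^*(x)\mid X=x\}$ is log-concave by Pr\'ekopa's theorem, and $g(0)=uf(0)$. It is positive at $0$ and somewhere in the outer bin, so $u_1>0$. Lemma~\ref{le:bins} for $g$ and $f$ gives
\[
\log u\le v_d(\mu)+U(u_1\mu_{d1},u\mu_{d2})-U(\mu_{d1},\mu_{d2}).
\]
Suppose that $z=\log(u_1/u)<0$. Since $|S'|\le1/2$, the difference of the last two terms is at most $\log u+(\lambda+\frac12)z$. Hence $z\ge-v_d(\mu)/(1+w/h)$, and $u-u_1\le-z$. The same argument applies to the region above $\ell^*$. Together they give
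\begin{equation}\label{eq:share}
|u_1-u|\le\frac{v_d(\mu)}{1+w/h}.
\end{equation}

\subsection*{Step 2: Coverage}

With probability at least $1-\alpha/3$, we have $\bar v_d\ge v_d(\mu)$ on both sides. By Hoeffding's inequality, conditional on the bin counts, the sample share of $\ell^*$ in a given bin differs from its true share by more than the second term of \eqref{eq:tol} with probability at most $\alpha/6$. There are four bins. So by \eqref{eq:share}, the lines $\ell^*$ on both sides are accepted with probability at least $1-\alpha$.

\subsection*{Step 3: Length}

Shift the outcome so that $Q_d(0)=0$. The outer bin contains a point with $\ell^*(x)\ge Q_d(x)\ge-1$ and a point with $\ell^*(x)\le Q_d(x)\le1$. Both have $|x|\ge(w+2h)/2$. As $\ell^*(0)=0$, it follows that $|\ell^*|\le2$ on both bins.

For $m$ independent and identically distributed points in the plane, the expected largest difference between the empirical and true probabilities of a half-plane is at most a universal constant times $m^{-1/2}$ \citep[Theorems 2.6.7 and 2.14.1]{vdvw}. Apply this within each bin, and combine it with \eqref{eq:tol}, \eqref{eq:fixed} and \eqref{eq:share}. Note that $N_{\min}^{-1/2}\le\hat s(h)/(1+w/h)$. By \eqref{eq:oracle} and $\rho^f_n\to0$, we have $B(\hat h)+s(\hat h)=O_P(\rho^f_n)$, and no bin is empty with probability tending to one. So, in both bins, the true shares of $\ell^*$ and of every accepted line $\ell$ differ by at most
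\[
\Delta=\frac{O_P(\rho_n^f)}{1+w/h}.
\]

The affine function $D=\ell-\ell^*$ has constant sign on at least one of the two bins. Let $M$ be the supremum of $|D|$ on that bin. Then $|D|\ge M/2$ on half of the bin, and the slope of $D$ is at most $M/h$ in absolute value. The bounds on the densities show that the two shares in that bin differ by at least $c\min(M,1)$.

Since $\Delta\to0$ in probability, with probability tending to one every accepted line has $M\le C\Delta$. Hence
\[
|D(0)|\le M+(w+h)M/h\le2M(1+w/h)=O_P(\rho_n^f),
\]
uniformly over accepted lines. Adding the two sides proves (a).

\subsection*{Step 4: The lower bound}

Take $r$, $h$, $g$ and the lines $\ell_0,\ell_1$ from Step 1 of Appendix~\ref{ap:lower}, with $\delta=c_0\rho_n^f$. By symmetry, assume that $\gamma_0\ge\delta/2$. On the interval $\{g>0\}$, let $\psi=0$ to the left of $-r$ and $\psi=\ell_0-\log g$ to the right. As in Lemma~\ref{le:split}, $\psi$ is convex and $\log g+\psi$ is concave. So $\log g-\psi$ is concave too. Also $\psi(0)=\gamma_0$.

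Give $(X,Y(0))$ a density proportional to
\[
g(x)\exp\{-|y\mp\psi(x)|\},
\]
and let $Y(1)$ remain independent standard Laplace. The logarithm of the displayed function is the minimum of $\log g\pm\psi-y$ and $\log g\mp\psi+y$, both of which are concave. So the two choices of sign satisfy Assumption~\ref{as:joint}. Their quantile effects differ by $2\gamma_0\ge\delta$.

In Case 1 the observed distribution is unchanged. In Cases 2 and 3, consider $w\le|x|\le r$ on side $d$. There $0\le\phi-\log g\le\ell_d-\chi\le\delta h/r$, and on side $0$ we have $\psi=\ell_0-\chi$. So the logarithm of the unnormalized joint density changes by at most $2\delta h/r$. For $|x|>r$, the observed joint density is multiplied by $e^{-\varepsilon(|x|-r)}$. The bound \eqref{eq:hell} therefore holds, with the sum over categories replaced by an integral over $y$. Step 4 of Appendix~\ref{ap:lower} then proves (b). \qed

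\end{document}
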